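\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\def\gM{\mathfrak{M}}
\def\gN{\mathfrak{N}}
\def\gn{\mathfrak{n}}
\def\gA{\mathfrak{A}}
\def\gh{\mathfrak{h}}
\def\K{\mathcal{K}}
\def\D{\mathcal{D}}
\def\cL{\mathcal{L}}
\def\RR{\mathbb{R}}
\def\hb{{\hat\beta}}
\def\ha{{\hat\alpha}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[The last axiom of measured quantum groupoids]
{On the last axiom of measured quantum groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Enock's form of Lesieur's axioms, a measured quantum groupoid is a Hopf-bimodule with two invariant operator-valued weights, together with a weight on the basis whose two lifts have commuting modular groups. We construct the co-inverse and the scaling group without this last axiom. We then show that the axiom can be fulfilled if and only if a canonical flow on the center of the finite part of the basis has an invariant measure. It is therefore superfluous when the basis is properly infinite or is a factor. Every flow occurs, so it is not superfluous in general, even over an abelian basis.
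\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
A locally compact quantum group is a von Neumann algebra with a coproduct and two Haar weights. That the modular groups of these weights commute is a theorem ([KV1], [KV2]). For quantum groupoids, one starts from a Hopf-bimodule $(N,M,\alpha,\beta,\Gamma)$ ([Val], [EV]) with a left-invariant operator-valued weight $T_L$ and a right-invariant one $T_R$. Lesieur [L] proved that these data give a pseudo-multiplicative unitary. To obtain an antipode, he either imposed a modular condition on the basis $N$, or took the co-inverse and the scaling group as axioms.

\subsection{}
Enock ([E2], and the appendix of [E3]) reduced these requirements to one: $N$ should carry a \emph{relatively invariant} weight $\nu$, which means that the modular groups of $\nu\circ\alpha^{-1}\circ T_L$ and $\nu\circ\beta^{-1}\circ T_R$ commute. From it he constructed the co-inverse and the scaling group, and this became the definition of a measured quantum groupoid.

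Hypotheses of this kind are made for depth 2 inclusions [E1] and for weak multiplier Hopf algebras [K]. Enock and Timmermann [ET] attach a Hopf-bimodule with two invariant operator-valued weights to every braided-commutative Yetter--Drinfel'd algebra. They get a measured quantum groupoid under a condition on $\nu$, and they prove the existence of invariant weights when $N$ is properly infinite. For general Hopf-bimodules, we know of no earlier result on whether the axiom can always be fulfilled.

\subsection{}
This article answers that question. Suppose only that the Hopf-bimodule has a left-invariant and a right-invariant operator-valued weight.

(A) For \emph{every} weight $\nu$ on $N$ there are a co-inverse, a scaling group and an antipode, which do not depend on $T_L$ and $T_R$ (\ref{thtau}).

(B) The modular group of $T_L$ preserves $\beta(N)$, and so defines a flow $\gamma$ on $N$. The left-invariant operator-valued weights are exactly the perturbations of $T_L$ by $\gamma$-cocycles (\ref{thunique}). Hence the restriction of $\gamma$ to the center $Z(N)$ is canonical.

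(C) The Hopf-bimodule underlies a measured quantum groupoid if and only if this flow has an invariant $\sigma$-finite measure on the center of the finite part of $N$ (\ref{main}). This is always so if $N$ is properly infinite or has atomic center.

(D) Every flow on every basis occurs as $\gamma$ (\ref{threal}). Thus the axiom cannot be dropped in general (\ref{counter}).

\subsection{}
We also describe all relatively invariant weights for given $T_L$ and $T_R$ (\ref{thcrit}). Such a weight need not be invariant under $\gamma$, contrary to ([E2], 5.7(ii)); see \ref{rem}. This invariance is the step by which [E2] reaches Lesieur's axioms. Theorem \ref{main} shows that it can always be restored by changing the weights. Our proofs do not use chapters 4 to 6 of [E2].

\subsection{}
Chapter \ref{coinverse} follows the strategy of Kustermans and Vaes [KV1], in the form given by Van Daele [VD]; see [KVD] for quantum groupoids of separable type. From [VD] we take the idea of the involution $G$ and the early use of Connes' cocycle for uniqueness. The difference with [L] and [E2] is that we never need a vector bounded for both $\alpha$ and $\beta$. Earlier uniqueness theorems ([L]; [E2], 6.6) assume that both weights give measured quantum groupoids with the same scaling group.

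\subsection{}
Chapters \ref{pr} and \ref{pmu} contain the preliminaries and two identities for Lesieur's unitary. Statements (A), (B), (C) and (D) are proved in chapters \ref{coinverse}, \ref{AGB}, \ref{MQG} and \ref{ex} respectively.

\section{Preliminaries}\label{pr}

Weights and operator-valued weights are normal, semi-finite and faithful. A flow is a $\sigma$-weakly continuous one-parameter automorphism group, and ``analytic'' means entire. As in [E2], the basis $N$ is $\sigma$-finite.

\subsection{Relative tensor product [C], [S], [T]}\label{rel}
Let $\nu$ be a weight on $N$, $\beta$ a normal unital anti-representation of $N$, and $\alpha$ a normal unital representation. A vector $\eta$ is \emph{$\alpha$-bounded} if $R^\alpha(\eta):\Lambda_\nu(n)\mapsto\alpha(n)\eta$ is bounded. A vector $\xi$ is \emph{$\beta$-bounded} if $R^\beta(\xi):J_\nu\Lambda_\nu(n)\mapsto\beta(n^*)\xi$ is bounded. The $\alpha$-bounded vectors are dense, and stable under $\alpha(N)'$ and under $\alpha(n)$ for $n$ analytic; likewise for $\beta$.

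In the relative tensor product, $\xi\otimes\eta$ is defined as soon as one of the two vectors is bounded. We write $\xi\otimes\eta=\lambda_\xi\eta=\rho_\eta\xi$. Regarding both operator-valued products as elements of $N$, we have
\begin{equation}\label{lr}
\lambda_{\xi'}^*\lambda_\xi=\alpha(\langle\xi,\xi'\rangle_\beta),\quad
\rho_{\eta'}^*\rho_\eta=\beta(\langle\eta,\eta'\rangle_\alpha),\quad
\lambda_\xi^*\rho_\eta=R^\alpha(\eta)R^\beta(\xi)^*,
\end{equation}
and $\beta(n)\xi\otimes\eta=\xi\otimes\alpha(\sigma^\nu_{-i/2}(n))\eta$ for $n$ analytic. There is an \emph{$\alpha$-basis}, that is, a family $(e_i)$ of $\alpha$-bounded vectors with $\sum_i\rho_{e_i}\rho_{e_i}^*=1$; likewise for $\beta$. If $\eta_k\to\eta$ and $\sup_k\|R^\alpha(\eta_k)\|<\infty$, then $\rho_{\eta_k}\to\rho_\eta$ strongly.

If unitaries $u$ and $v$ implement the same $\nu$-preserving automorphism on $\beta(N)$ and on $\alpha(N)$, then $u\otimes v$ is a well-defined unitary. With the factors in the opposite order, the product is taken over $\nu^o$ and is the flip of the preceding one.

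\subsection{Weights and operator-valued weights [T], [H], [EN]}\label{ovw}
Let $M$ act standardly on $H$, with conjugation $J$. All GNS maps take their values in $H$, and $yJ\Lambda_\varphi(d)=JdJ\Lambda_\varphi(y)$ for $y,d\in\gN_\varphi$.

For two weights, the closure of $\Lambda_\varphi(y)\mapsto\Lambda_\psi(y^*)$ is $J\Delta_{\psi,\varphi}^{1/2}$. We have $\Delta_{\psi,\varphi}^{it}=(D\psi:D\varphi)_t\Delta_\varphi^{it}$ and $J\Delta_{\psi,\varphi}J=\Delta_{\varphi,\psi}^{-1}$. Put
\[\sigma^{\psi,\varphi}_t(y)=(D\psi:D\varphi)_t\,\sigma_t^\varphi(y)=\sigma^\psi_t(y)\,(D\psi:D\varphi)_t.\]
If $x\in\gN_\psi$ and $b$ is analytic for $\sigma^{\psi,\varphi}$, then $xb\in\gN_\varphi$ and
\begin{equation}\label{rightmult}
\Lambda_\varphi(xb)=J\sigma^{\psi,\varphi}_{i/2}(b)^*J\Lambda_\psi(x).
\end{equation}

Let $\alpha$ embed $N$ in $M$, and put $\hb(n)=J\alpha(n^*)J$. By Haagerup's theorem, a weight $\Phi$ satisfies $\sigma^\Phi_t\circ\alpha=\alpha\circ\sigma_t^\nu$ if and only if $\Phi=\nu\circ\alpha^{-1}\circ T$ for an operator-valued weight $T$ from $M$ to $\alpha(N)$, which is then unique. We call $\Phi$ the \emph{lift} of $\nu$ by $T$.

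The left ideal $\gn_T=\gN_T\cap\gN_\Phi$ is weakly dense and $\sigma^\Phi$-invariant. An element $y\in\gN_\Phi$ lies in $\gn_T$ if and only if $\Lambda_\Phi(y)$ is $\hb$-bounded. In that case $R^\hb(\Lambda_\Phi(y))\Lambda_\nu(n)=\Lambda_\Phi(y\alpha(n))$, and $J\Lambda_\Phi(y)$ is $\alpha$-bounded. Hence
\begin{equation}\label{swap}
y\,R^\alpha(J\Lambda_\Phi(c))=JcJ\,R^\hb(\Lambda_\Phi(y))\qquad(y,c\in\gn_T).
\end{equation}
Every $\hb$-bounded $\zeta$ is a limit of vectors $\zeta_k\in\Lambda_\Phi(\gn_T)$ with $\|R^\hb(\zeta_k)\|\le\|R^\hb(\zeta)\|$. To see this, apply to $\zeta$ a contractive approximate unit of the non-degenerate $*$-algebra spanned by the $R^\hb(\Lambda_\Phi(y))R^\hb(\Lambda_\Phi(y'))^*$.

We shall need two standard lemmas.

\subsubsection{{\bf Lemma}}\label{core}
{\it Let $\mathfrak i\subset\gN_\varphi$ be a weakly dense $\sigma^\varphi$-invariant left ideal of $M$. If $y\in M$ and $v\in H$ satisfy $yJ\Lambda_\varphi(d)=JdJv$ for all $d\in\mathfrak i$, then $y\in\gN_\varphi$ and $\Lambda_\varphi(y)=v$.}

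\begin{proof}
Let $e_j\in\mathfrak i$ be positive and increase to $1$, and put $f_j=\pi^{-1/2}\int e^{-t^2}\sigma_t^\varphi(e_j)\,dt$. By integration, the hypothesis holds for $d=\sigma^\varphi_{-i/2}(f_j)$. It reads $\Lambda_\varphi(yf_j)=J\sigma^\varphi_{-i/2}(f_j)Jv$. Both $f_j$ and $\sigma^\varphi_{-i/2}(f_j)$ tend boundedly and strongly to $1$, and $\Lambda_\varphi$ is closed.
\end{proof}

\subsubsection{{\bf Lemma}}\label{liouville}
{\it Let $\pi$ be a normal representation or anti-representation of $N$, and $\nabla$ a positive non-singular operator. If $\pi(\sigma^\nu_{-i}(n))\nabla\subset\nabla\pi(n)$ for all analytic $n$, then $\nabla^{it}\pi(n)\nabla^{-it}=\pi(\sigma_t^\nu(n))$.}

\begin{proof}
Let $v,w$ have compact spectral support for $\log\nabla$. The entire function $z\mapsto(\pi(\sigma^\nu_{-z}(n))\nabla^{-iz}v|\nabla^{-i\bar z}w)$ is bounded on horizontal strips and has period $i$. So it is constant.
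\end{proof}

\section{Hopf-bimodules and the pseudo-multiplicative unitary}\label{pmu}

This chapter fixes the notation, states the theorem of Lesieur that we use, and computes the coproduct of the coefficients of his unitary.

\subsection{Definitions}\label{def}
A \emph{Hopf-bimodule} $(N,M,\alpha,\beta,\Gamma)$ consists of a faithful normal unital representation $\alpha$ and anti-representation $\beta$ of $N$ in $M$, with commuting ranges, and an injective normal coassociative $*$-homomorphism $\Gamma:M\to M\,{}_\beta{*}_\alpha\,M$ such that $\Gamma(\alpha(n))=\alpha(n)\otimes1$ and $\Gamma(\beta(n))=1\otimes\beta(n)$. Here $M\,{}_\beta{*}_\alpha\,M$ is the commutant of $M'\otimes_NM'$. The \emph{symmetrized} Hopf-bimodule is $(N^o,M,\beta,\alpha,\varsigma\circ\Gamma)$, where $\varsigma$ is the flip. The words ``by symmetry'' refer to it.

Fix a weight $\nu$ on $N$. For $a,b$ $\beta$-bounded and $c,d$ $\alpha$-bounded, define maps from $M$ to $M$ by
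\[l_{a,b}(x)=\lambda_b^*\Gamma(x)\lambda_a,\qquad r_{c,d}(x)=\rho_d^*\Gamma(x)\rho_c.\]
Coassociativity says exactly that every $l_{a,b}$ commutes with every $r_{c,d}$.

An operator-valued weight $T$ from $M$ to $\alpha(N)$, with lift $\Phi$, is \emph{left-invariant} if
\[\Phi(l_{a,a}(y))=(T(y)a|a)\qquad(y\in\gM_T^+,\ a\ \beta\text{-bounded}).\]
This depends neither on $\nu$ nor on the Hilbert space on which $M$ acts ([E2], 2.5 and 3.5). Right-invariance is defined by symmetry.

\emph{In chapters \ref{pmu} to \ref{MQG}, we assume that there exist a left-invariant $T_L$ and a right-invariant $T_R$, and nothing more.} Their lifts are $\Phi$ and $\Psi$, and we write $\gn_L=\gn_{T_L}$ and $\gn_R=\gn_{T_R}$. We put $\ha(n)=J\beta(n^*)J$ and
\[\K=H\,{}_\beta{\otimes}_\alpha\,H,\qquad\K'=H\,{}_\alpha{\otimes}_\hb\,H,\qquad\K''=H\,{}_\ha{\otimes}_\beta\,H.\]

\subsection{Theorem ([L], 3.14 and 3.37; see [E2], 3.2 and 3.5)}\label{W}
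{\it There is a unitary $W:\K\to\K'$ such that, for $y\in\gn_L$ and $a,b$ $\beta$-bounded, $l_{a,b}(y)\in\gn_L$ and
\begin{equation}\label{W1}
\lambda_b^*W^*(a\otimes\Lambda_\Phi(y))=\Lambda_\Phi(l_{a,b}(y)).
\end{equation}
For $x\in M$, $x'\in M'$ and $n\in N$, it satisfies}
\begin{gather*}
W\Gamma(x)=(1\otimes x)W,\qquad W(x'\otimes1)=(x'\otimes1)W,\\
W(1\otimes\hb(n))=(\beta(n)\otimes1)W.
\end{gather*}

Applying $JdJ$ to \eqref{W1}, we get, for $y,d\in\gn_L$ and all $a\in H$,
\begin{equation}\label{W2}
(1\otimes JdJ)W^*(a\otimes\Lambda_\Phi(y))=\Gamma(y)(a\otimes J\Lambda_\Phi(d)).
\end{equation}
By symmetry, $T_R$ gives a unitary $V:\K''\to\K$ with $V(x\otimes1)=\Gamma(x)V$ and $V(1\otimes\alpha(n))=(\ha(n)\otimes1)V$. It satisfies $\rho_d^*V(\Lambda_\Psi(z)\otimes c)=\Lambda_\Psi(r_{c,d}(z))$ for $z\in\gn_R$, and
\begin{equation}\label{V2}
(JdJ\otimes1)V(\Lambda_\Psi(z)\otimes c)=\Gamma(z)(J\Lambda_\Psi(d)\otimes c)\quad(z,d\in\gn_R,\ c\in H).
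\end{equation}
For $\theta$ $\alpha$-bounded and $\zeta$ $\hb$-bounded, put $X_{\theta,\zeta}=\rho_\zeta^*W\rho_\theta$. This operator commutes with $M'$, so it lies in $M$.

\subsection{Lemma}\label{lemK}
{\it For $a,b$ $\beta$-bounded, the vector $\zeta'=\lambda_a^*W^*(b\otimes\zeta)$ is $\hb$-bounded, and $l_{a,b}(X_{\theta,\zeta})=X_{\theta,\zeta'}$.}

\begin{proof}
We have $\hb(n)\zeta'=\lambda_a^*W^*\rho_\zeta\beta(n)b$, so $R^\hb(\zeta')=\lambda_a^*W^*\rho_\zeta R^\beta(b)$. By \eqref{W2},
\begin{equation}\label{Xr}
X_{Jd^*J\theta,\,\Lambda_\Phi(y)}=r_{\theta,\,J\Lambda_\Phi(d)}(y^*)\qquad(y,d\in\gn_L).
\end{equation}
If $\zeta=\Lambda_\Phi(y)$, then $\zeta'=\Lambda_\Phi(l_{b,a}(y))$, and $l_{b,a}(y)^*=l_{a,b}(y^*)$. Since $l$ and $r$ commute, the lemma holds for the pair $(Jd^*J\theta,\Lambda_\Phi(y))$. Let $d$ increase to $1$, and then approximate $\zeta$ as in \ref{ovw}.
\end{proof}

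\subsection{Lemma}\label{lemK2}
{\it Let $(e_i)$ be an $\alpha$-basis, let $\eta,\zeta$ be $\hb$-bounded, and put $p_i=X_{e_i,\zeta}$, $q_i=X_{e_i,\eta}$. For $a$ $\alpha$-bounded and $b$ $\beta$-bounded,}
\[\sum_i\Gamma(p_i)(b\otimes q_i^*a)=\bigl(\rho_\zeta^*W(b\otimes\eta)\bigr)\otimes a.\]

\begin{proof}
We have $\sum_ip_ip_i^*=\rho_\zeta^*\rho_\zeta$ and $q_i^*a=\rho_{e_i}^*W^*(a\otimes\eta)$, so the sum converges in norm. Take $b'$ $\beta$-bounded and $w$ $\alpha$-bounded. Put $\zeta'=\lambda_b^*W^*(b'\otimes\zeta)$ and $n=\langle a,w\rangle_\alpha$. By \ref{lemK}, the scalar product of the sum with $b'\otimes w$ is
\begin{align*}
\sum_i(X_{e_i,\zeta'}q_i^*a|w)&=(a\otimes\eta|w\otimes\zeta')=(\hb(n)\eta|\zeta')\\
&=(W(b\otimes\hb(n)\eta)|b'\otimes\zeta)=(\beta(n)\rho_\zeta^*W(b\otimes\eta)|b').
\end{align*}
Since $\beta(n)=\rho_w^*\rho_a$, this is the result.
\end{proof}

\section{Coinverse and scaling group}\label{coinverse}

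Here $\nu$ is an arbitrary weight on $N$. We build an involution $G$ from $T_R$ alone, and show that it is compatible with every left-invariant operator-valued weight. Its polar decomposition gives the co-inverse and the scaling group.

\subsection{Definition}\label{defG}
For $a$ $\alpha$-bounded and $c\in\gn_R$, put
\[L_{a,c}=\rho_{J\Lambda_\Psi(c)}^*V^*\rho_a\in\cL(H),\qquad\xi_{a,c}=Jc^*Ja.\]
Let $\mathcal G$ be the set of pairs $(v,v')\in H\times H$ such that, for all $\alpha$-bounded $a,b$ and all $c,d\in\gn_R$,
\[(L_{a,c}v|\xi_{b,d})=(\xi_{a,c}|L_{b,d}v').\]

\subsection{Proposition}\label{propG}
{\it (i) $\mathcal G$ is the graph of a closed densely defined antilinear operator $G$, and $G=G^{-1}$.

(ii) For any choice of $T_L$, if $\eta$ and $\zeta$ are both $\alpha$-bounded and $\hb$-bounded, then $X_{\zeta,\eta}G\subset GX_{\eta,\zeta}$.

(iii) Let $G=I\nabla^{1/2}$ be the polar decomposition. Then $I^2=1$, $I\nabla I=\nabla^{-1}$ and $I\beta(n)I=\alpha(n^*)$. Moreover $\nabla^{it}$ implements $\sigma_t^\nu$ on $\alpha(N)$ and on $\beta(N)$.}

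\begin{proof}
(i) The set $\mathcal G$ is closed, antilinear, and stable under $(v,v')\mapsto(v',v)$. If $(0,v')\in\mathcal G$, then all $L_{b,d}v'$ vanish. So $v'\otimes b=0$ for all $b$, and $v'=0$. It remains to prove that the domain is dense.

Let $\mathcal N$ be the total set of vectors $\zeta=z^*\Lambda_\Phi(y)$, with $z\in\gn_R$ and $y\in\gn_L$. They are $\hb$-bounded. For such a $\zeta$, put
\[\Theta_\zeta=\rho_{\Lambda_\Phi(y)}^*WV\lambda_{\Lambda_\Psi(z)}\in\cL(H).\]
The relations of \ref{W} give $\Theta_\zeta\alpha(n)=\ha(n)\Theta_\zeta$. Together with \eqref{V2}, they also give
\begin{equation}\label{Theta}
JdJ\,\Theta_\zeta\theta=\rho_\zeta^*W(J\Lambda_\Psi(d)\otimes\theta)\qquad(d\in\gn_R,\ \theta\in H).
\end{equation}
Take $\eta,\zeta\in\mathcal N$, and $p_i,q_i$ as in \ref{lemK2}. By \eqref{Theta} and \ref{core}, $p_i\in\gN_\Psi$ and $\Lambda_\Psi(p_i)=\Theta_\zeta e_i$. This vector is $\ha$-bounded, so $p_i\in\gn_R$. Likewise $q_i\in\gn_R$.

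For $a$ $\alpha$-bounded, the sum $\Xi=\sum_i\Lambda_\Psi(p_i)\otimes q_i^*a$ converges in $\K''$: it is the image of $W^*(a\otimes\eta)=\sum_iq_i^*a\otimes e_i$ under the flip followed by $\Theta_\zeta\otimes1$. By \eqref{V2}, \ref{lemK2} and \eqref{Theta},
\[(JdJ\otimes1)V\Xi=\sum_i\Gamma(p_i)(J\Lambda_\Psi(d)\otimes q_i^*a)=JdJ\Theta_\zeta\eta\otimes a.\]
Hence $V^*(\Theta_\zeta\eta\otimes a)=\Xi$. Now \eqref{lr}, and \eqref{swap} applied to $T_R$, give
\begin{align*}
(L_{a,c}\Theta_\zeta\eta|\xi_{b,d})
&=\sum_i\bigl(R^\beta(J\Lambda_\Psi(c))^*q_i^*a\,\big|\,R^\ha(\Lambda_\Psi(p_i))^*\xi_{b,d}\bigr)\\
&=\sum_i\bigl(R^\ha(\Lambda_\Psi(q_i))^*\xi_{a,c}\,\big|\,R^\ha(\Lambda_\Psi(p_i))^*\xi_{b,d}\bigr).
\end{align*}
Exchanging $(\eta,a,c)$ with $(\zeta,b,d)$ conjugates the last sum. So $(\Theta_\zeta\eta,\Theta_\eta\zeta)\in\mathcal G$, and the closure of $\D(G)$ contains the range of every $\Theta_\zeta$. If $w$ is orthogonal to all these ranges, then $w\otimes\Lambda_\Phi(y)$ is orthogonal to the range of the unitary $WV$ for all $y\in\gn_L$. Thus $w=0$.

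(ii) Keep the notation of \ref{lemK2}. Since $(\alpha(n)\otimes1)W^*=W^*(1\otimes\alpha(n))$,
\[\sum_i\|\alpha(n)q_i^*a\|^2=\|a\otimes\alpha(n)\eta\|^2\le\|R^\alpha(a)\|^2\|R^\alpha(\eta)\|^2\|\Lambda_\nu(n)\|^2.\]
So the $q_i^*a$ are $\alpha$-bounded and the column $(\rho_{q_i^*a})_i$ is bounded. Then \ref{lemK2} says that $\rho_aX_{\eta,\zeta}=\sum_i\Gamma(p_i)\rho_{q_i^*a}$, strongly. Applying $\rho_{J\Lambda_\Psi(c)}^*V^*$, we get $L_{a,c}X_{\eta,\zeta}=\sum_ip_iL_{q_i^*a,c}$. In the same way $L_{b,d}X_{\zeta,\eta}=\sum_iq_iL_{p_i^*b,d}$. For $(v,v')\in\mathcal G$, it follows that
\begin{align*}
(L_{a,c}X_{\eta,\zeta}v|\xi_{b,d})&=\sum_i(L_{q_i^*a,c}v|\xi_{p_i^*b,d})\\
&=\sum_i(\xi_{q_i^*a,c}|L_{p_i^*b,d}v')=(\xi_{a,c}|L_{b,d}X_{\zeta,\eta}v').
\end{align*}

(iii) The first two relations follow from $G=G^{-1}$. Let $n$ be analytic and $m=\sigma^\nu_{-i/2}(n)$. Then $L_{a,c}\beta(n)=L_{\alpha(m)a,c}$ and $\xi_{\alpha(m)a,c}=\alpha(m)\xi_{a,c}$, and $L_{b,d}$ commutes with $\alpha(N)$. So $\alpha(m^*)G\subset G\beta(n)$. As $G=G^{-1}$, the same inclusion holds with $\alpha$ and $\beta$ exchanged.

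Composing these inclusions with their adjoints, we find $\pi(\sigma^\nu_{-i}(n))\nabla\subset\nabla\pi(n)$ for $\pi=\alpha$ and $\pi=\beta$, and \ref{liouville} applies. Finally, $\beta(m)\nabla^{1/2}\subset\nabla^{1/2}\beta(n)$ gives $I\beta(m)=\alpha(m^*)I$.
\end{proof}

By (iii), $I$ exchanges $\alpha$-bounded and $\beta$-bounded vectors. By (iii) and \eqref{lr}, the formula $v\otimes\eta\mapsto Iv\otimes J\eta$ defines an antiunitary $\mathcal J:\K\to\K'$, whose inverse is given by the same formula.

\subsection{Proposition}\label{propW}
{\it The unitary $W$ does not depend on $T_L$, and $W=\mathcal JW^*\mathcal J$. Moreover,
\begin{equation}\label{Gsigma}
\Gamma(\sigma_t^\Phi(x))=(\nabla^{it}\otimes\Delta_\Phi^{it})\,\Gamma(x)\,(\nabla^{-it}\otimes\Delta_\Phi^{-it})\qquad(x\in M).
\end{equation}
If $\Phi_1,\Phi_2$ are the lifts of $\nu$ by two left-invariant operator-valued weights, then $w_t=(D\Phi_2:D\Phi_1)_t$ satisfies $\Gamma(w_t)=1\otimes w_t$.}

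\begin{proof}
For $j,k\in\{1,2\}$, we write $\Lambda_j$, $\gn_j$, $W_j$, $X^j$ for the objects attached to $\Phi_j$, and we put $\Delta_{kj}=\Delta_{\Phi_k,\Phi_j}$ and $S_{kj}=J\Delta_{kj}^{1/2}$. Let $\gA_{kj}$ be the span of the vectors $\Lambda_j(y)$, where
\[y=\int e^{-m(t-z)^2}\sigma_t^{\Phi_k,\Phi_j}(y_0)\,dt,\qquad y_0\in\gn_j\cap\gn_k^*,\ m>0,\ z\in\mathbb C.\]
The two expressions for $\sigma^{\Phi_k,\Phi_j}$ in \ref{ovw} show that $y\in\gn_j\cap\gn_k^*$. The space $\gA_{kj}$ is dense and stable under all $\Delta_{kj}^{iz}$, and $S_{kj}\gA_{kj}=J\gA_{kj}=\gA_{jk}$. So its vectors $\eta$ are both $\hb$-bounded and $\alpha$-bounded. The integral formula shows that $R^\hb(\Delta_{kj}^{iz}\eta)$ and $R^\alpha(\Delta_{kj}^{iz}\eta)$ are analytic in $z$.

Since $\Delta_{kj}^{it}$ implements $\sigma^\nu_t$ on $\alpha(N)$ and on $\hb(N)$, the formula $\nabla^{it}\otimes\Delta_{kj}^{it}$ defines unitary groups $P_{kj}^{it}$ on $\K$ and $Q_{kj}^{it}$ on $\K'$. Consider the vectors $v\otimes\eta$ with $v\in\D(G)$ and $\eta\in\gA_{kj}$. By analytic continuation, $P_{kj}^{1/2}$ and $Q_{kj}^{1/2}$ send them to $\nabla^{1/2}v\otimes\Delta_{kj}^{1/2}\eta$. Their span is dense and invariant under the unitary group, so it is a core. Therefore
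\[A_{kj}=\mathcal JP_{kj}^{1/2}:\K\to\K',\qquad B_{kj}=\mathcal J^{-1}Q_{kj}^{1/2}:\K'\to\K\]
are both closures of $v\otimes\eta\mapsto Gv\otimes S_{kj}\eta$. In particular $A_{kj}^{-1}=B_{jk}$. Also $B_{kj}^*$ is the closure of $w\otimes\theta\mapsto G^*w\otimes S_{kj}^*\theta$, for $w\in\D(G^*)$ and $\theta\in\gA_{jk}$.

Write $S=S_{kj}$, and take $\eta=\Lambda_j(y)\in\gA_{kj}$ and $\theta\in\gA_{jk}$. For $a,b$ $\beta$-bounded, \eqref{W1} gives
\begin{align*}
(W_k^*(b\otimes S\eta)|a\otimes\theta)&=(\Lambda_k(l_{b,a}(y^*))|\theta)=(S\Lambda_j(l_{a,b}(y))|\theta)\\
&=(W_j(b\otimes S^*\theta)|a\otimes\eta).
\end{align*}
This means that $(X^k_{\theta,S\eta})^*=X^j_{S^*\theta,\eta}$. With \ref{propG}(ii), we obtain
\begin{align*}
(W_k^*A_{kj}(v\otimes\eta)|w\otimes\theta)&=(X^j_{S^*\theta,\eta}Gv|w)=(GX^j_{\eta,S^*\theta}v|w)\\
&=(B_{kj}^*(w\otimes\theta)|W_j(v\otimes\eta)).
\end{align*}
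Hence $W_k^*A_{kj}\subset B_{kj}W_j$. Taking inverses and exchanging $j$ and $k$ gives the opposite inclusion. By uniqueness of the polar decomposition,
\[W_k^*\mathcal J=\mathcal J^{-1}W_j,\qquad W_jP_{kj}^{it}=Q_{kj}^{it}W_j.\]
The first relation gives $W_1=W_2$ and $W=\mathcal JW^*\mathcal J$. The second, with $k=j$, gives \eqref{Gsigma}. Finally $P_{21}^{it}P_{11}^{-it}$ and $Q_{21}^{it}Q_{11}^{-it}$ are both $1\otimes w_t$. So $\Gamma(w_t)=W^*(1\otimes w_t)W=1\otimes w_t$.
\end{proof}

\subsection{Lemma}\label{dens}
{\it The von Neumann algebra $M$ is generated by the elements $r_{c,d}(x)$. It is also generated by the $l_{a,b}(x)$, and by the $X_{\theta,\zeta}$.}

\begin{proof}
Let $M_0$ be generated by the $r_{c,d}(x)$. By \eqref{Gsigma} and symmetry, there are unitaries $u_t$ with $\sigma^\Psi_t(r_{c,d}(x))=r_{u_tc,u_td}(\sigma_t^\Psi(x))$. So $M_0$ is $\sigma^\Psi$-invariant. The vectors $\Lambda_\Psi(r_{c,d}(z))=\rho_d^*V(\Lambda_\Psi(z)\otimes c)$ are total, so $\Lambda_\Psi(M_0\cap\gN_\Psi)$ is dense in $H$.

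The weak closure of $M_0\cap\gN_\Psi$ is $M_0e$, for a $\sigma^\Psi$-invariant projection $e$. Then $JeJ$ fixes $\Lambda_\Psi(M_0\cap\gN_\Psi)$, so $e=1$. By Takesaki's theorem there is a $\Psi$-preserving conditional expectation onto $M_0$. Its Jones projection is $1$, so $M_0=M$.

The second assertion follows by symmetry. The third follows from $r_{c,d}(x)=\sum_iX_{d,f_i}^*X_{c,x^*f_i}$, where $(f_i)$ is a $\hb$-basis.
\end{proof}

\subsection{Theorem}\label{thtau}
{\it Let $\nu$ be any weight on $N$. Put $\tau_t(x)=\nabla^{it}x\nabla^{-it}$ and $R(x)=Ix^*I$, for $x\in M$.

(i) $\tau$ is a flow on $M$, with $\tau_t\circ\alpha=\alpha\circ\sigma^\nu_t$ and $\tau_t\circ\beta=\beta\circ\sigma_t^\nu$, and
\[\Gamma\tau_t=(\tau_t*\tau_t)\Gamma,\quad\Gamma\sigma_t^\Phi=(\tau_t*\sigma_t^\Phi)\Gamma,\quad\Gamma\sigma_t^\Psi=(\sigma_t^\Psi*\tau_{-t})\Gamma.\]

(ii) $R$ is an involutive $*$-antiautomorphism of $M$ which commutes with $\tau$. It satisfies $R\circ\alpha=\beta$ and $\Gamma R=\varsigma(R*R)\Gamma$, and $RT_LR$ is right-invariant.

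(iii) $R(X_{\theta,\zeta})=X_{J\zeta,J\theta}$. For $\eta,\zeta$ as in \ref{propG}(ii), the antipode $R\tau_{-i/2}$ sends $X_{\eta,\zeta}$ to $X_{\zeta,\eta}^*$.

(iv) Neither $\tau$ nor $R$ depends on $T_L$ or $T_R$.}

\begin{proof}
Write $c_t=\Delta_\Phi^{it}c$ for $\alpha$-bounded vectors and $a^t=\nabla^{it}a$ for $\beta$-bounded ones. By \eqref{Gsigma},
\begin{equation}\label{slices}
\tau_t\circ r_{c,d}=r_{c_t,d_t}\circ\sigma_t^\Phi,\qquad\sigma_t^\Phi\circ l_{a,b}=l_{a^t,b^t}\circ\sigma_t^\Phi.
\end{equation}
By \ref{dens}, $\tau_t$ preserves $M$ and does not depend on $T_R$. By construction it does not depend on $T_L$. Since $l$ and $r$ commute, \eqref{slices} gives $\tau_tl_{a,b}r_{c,d}=l_{a^t,b^t}\tau_tr_{c,d}$. So $\Gamma\tau_t=(\tau_t*\tau_t)\Gamma$ holds on generators, hence on $M$.

From $W=\mathcal JW^*\mathcal J$ we get $IX_{\theta,\zeta}I=X_{J\zeta,J\theta}^*$. So $R$ preserves $M$ and is determined by $W$, which proves (iv). Statement (iii) now follows from \ref{propG}(ii), and $R$ commutes with $\tau$ because $I\nabla I=\nabla^{-1}$.

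By \ref{lemK}, for $a,b$ $\beta$-bounded and $c,d$ $\alpha$-bounded,
\[(\Gamma(X_{\theta,\zeta})(a\otimes c)|b\otimes d)=(\lambda_d^*W(c\otimes\theta)|\lambda_a^*W^*(b\otimes\zeta)).\]
Replace $(\theta,\zeta)$ by $(J\zeta,J\theta)$. Using $W=\mathcal JW^*\mathcal J$, the right side becomes
\[(\lambda_{Ia}^*W(Ib\otimes\theta)|\lambda_{Id}^*W^*(Ic\otimes\zeta))=(\Gamma(X_{\theta,\zeta})(Id\otimes Ib)|Ic\otimes Ia).\]
This is the identity $\Gamma R=\varsigma(R*R)\Gamma$ on generators. Equivalently, $l_{a,b}\circ R=R\circ r_{Ib,Ia}$. It follows that $RT_LR$, whose lift is $\Phi\circ R$, is right-invariant.

By symmetry, there is a flow $\tilde\tau$ such that $\Gamma\sigma^\Psi_t=(\sigma_t^\Psi*\tilde\tau_t)\Gamma$ for every choice of $T_R$. Choose $T_R=RT_LR$. Then $\sigma_t^\Psi=R\sigma_{-t}^\Phi R$, so the same identity holds with $\tau_{-t}$ in place of $\tilde\tau_t$. By \ref{dens}, $\tilde\tau_t=\tau_{-t}$.
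\end{proof}

\section{Automorphism groups on the basis}\label{AGB}

We attach a flow on $N$ to each invariant operator-valued weight. These flows classify the invariant operator-valued weights and determine which weights on $N$ are relatively invariant. Part (i) of the first proposition extends ([KV1], 5.15).

\subsection{Proposition}\label{strong}
{\it For $y\in M^+$ and $a$ $\beta$-bounded, put $q_y(a)=\Phi(l_{a,a}(y))$.

(i) If $q_y(a)\le C\|a\|^2$ for all such $a$, then $y\in\gM_{T_L}^+$.

(ii) Let $\kappa$ be an automorphism of $M$ which fixes $\beta(N)$ pointwise, preserves $\alpha(N)$, and satisfies $\Gamma\kappa=(\kappa*\id)\Gamma$. Then $T_L\kappa=\kappa T_L$.}

\begin{proof}
(i) Suppose first that $\Phi(y)<\infty$. Then $T_L(y)$ is a positive self-adjoint operator affiliated with $\alpha(N)$. Let $e_\mu$ be its spectral projection for $[0,\mu]$. As $e_\mu ye_\mu\in\gM_{T_L}^+$, we have
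\[(T_L(y)e_\mu a|e_\mu a)=q_{e_\mu ye_\mu}(a)=q_y(e_\mu a)\le C\|a\|^2.\]
So $T_L(y)\le C$.

In general, let $e\in\gN_\Phi$ be a positive contraction, let $g$ be a Gaussian probability density, and put $x=\int g(t)\sigma_t^\Phi(ey^{1/2})\,dt$. Then $x^*\in\gN_\Phi$, and $\Lambda_\Phi(x^*)$ lies in $\D(\Delta_\Phi^{1/2})$. Hence $x\in\gN_\Phi$. We have $x^*x\le\int g(t)\sigma^\Phi_t(y)\,dt$, and $q_{\sigma_t^\Phi(y)}(a)=q_y(\nabla^{-it}a)$ by \eqref{slices}. So $q_{x^*x}(a)\le C\|a\|^2$, and $T_L(x^*x)\le C$ by the first case. Let $g$ concentrate at $0$, and then let $e$ increase to $1$. By lower semi-continuity, $T_L(y)\le C$.

(ii) A unitary $u$ implementing $\kappa$ commutes with $\beta(N)$, and $q_{\kappa(y)}(a)=q_y(u^*a)$. By (i), $T'=\kappa^{-1}T_L\kappa$ has the same ideal $\gM_{T'}=\gM_{T_L}$, and agrees with $T_L$ on it. Let $\Phi'$ be its lift. If $\Phi(y)<\infty$, then, with $e_\mu$ as above, $\Phi'(y)\le\liminf\Phi'(e_\mu ye_\mu)=\Phi(y)$. The roles of $\Phi$ and $\Phi'$ can be exchanged, so $\Phi'=\Phi$ and $T'=T_L$.
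\end{proof}

\subsection{Lemma}\label{fixed}
{\it If $x\in M\cap\beta(N)'$ and $\Gamma(x)=x\otimes1$, then $x\in\alpha(N)$. If $x\in M\cap\alpha(N)'$ and $\Gamma(x)=1\otimes x$, then $x\in\beta(N)$.}

\begin{proof}
In the first case, $q_{x^*yx}(a)=q_y(xa)=(T_L(y)xa|xa)$ for $y\in\gM_{T_L}^+$. By \ref{strong}(i), $x^*T_L(y)x=T_L(x^*yx)$, which lies in $\alpha(N)$. Replacing $x$ by $x+i^k$ and polarizing, we get $T_L(y)x\in\alpha(N)$. Since $T_L(\gM_{T_L})$ is weakly dense in $\alpha(N)$, we have $x\in\alpha(N)$. The second case follows by symmetry.
\end{proof}

\subsection{Definition}\label{gamma}
By \eqref{Gsigma} and \ref{fixed}, $\sigma^\Phi$ preserves $\beta(N)$. By symmetry, $\sigma^\Psi$ preserves $\alpha(N)$. We define flows $\gamma^L$ and $\gamma^R$ on $N$ by
\[\sigma_t^\Phi\circ\beta=\beta\circ\gamma_t^L,\qquad\sigma_t^\Psi\circ\alpha=\alpha\circ\gamma^R_{-t}.\]
They do not depend on $\nu$, because the restriction of $\sigma^\Phi$ to $M\cap\alpha(N)'$ depends only on $T_L$ [H]. We call $\gamma^L$ the \emph{flow of $T_L$}. If $T_R=RT_LR$, then $\gamma^R=\gamma^L$.

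A \emph{$\gamma$-cocycle} is a strongly continuous family of unitaries $v_t\in N$ with $v_{s+t}=v_s\gamma_s(v_t)$.

\subsection{Theorem}\label{thunique}
{\it An operator-valued weight $T'$ from $M$ to $\alpha(N)$, with lift $\Phi'$, is left-invariant if and only if $(D\Phi':D\Phi)_t=\beta(v_t^*)$ for a $\gamma^L$-cocycle $v$. Every $\gamma^L$-cocycle arises in this way, and the flow of $T'$ is $\Ad v_t\circ\gamma_t^L$.}

\begin{proof}
The condition is necessary by \ref{propW} and \ref{fixed}. If $v$ is a $\gamma^L$-cocycle, then $\beta(v_t^*)$ is a $\sigma^\Phi$-cocycle commuting with $\alpha(N)$. The theorems of Connes and Haagerup then give $\Phi'$ and $T'$, and $\sigma_t^{\Phi'}\beta(n)=\beta(v_t\gamma^L_t(n)v_t^*)$. We must prove that $T'$ is left-invariant.

For $b\in\beta(N)$, we have $l_{a,a'}(xb)=l_{a,a'}(x)b$. Taking $b$ analytic for $\sigma^\Phi$ in \eqref{rightmult} and \eqref{W1}, we see that $W$ commutes with $1\otimes\ha(N)$.

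Let $x\in\gn_{T'}$, and put $y=l_{a,a'}(x)$ and $\xi=\lambda_{a'}^*W^*(a\otimes\Lambda_{\Phi'}(x))$. The group $\sigma^{\Phi',\Phi}$ preserves $\beta(N)$. Let $b\in\beta(N)$ be analytic for it, and put $b'=\sigma_{i/2}^{\Phi',\Phi}(b)^*$. By \eqref{rightmult}, $\Lambda_\Phi(xb)=Jb'J\Lambda_{\Phi'}(x)$. This vector is $\hb$-bounded, so $xb\in\gn_L$, and \eqref{W1} gives $\Lambda_\Phi(yb)=Jb'J\xi$. For $d\in\gN_\Phi$, \eqref{rightmult} also gives $J\Lambda_{\Phi'}(db')=bJ\Lambda_\Phi(d)$. Therefore
\[yJ\Lambda_{\Phi'}(db')=ybJ\Lambda_\Phi(d)=Jdb'J\xi.\]
The elements $db'$ span a weakly dense left ideal. It is $\sigma^{\Phi'}$-invariant, because $\sigma_t^{\Phi'}(db')=\sigma_t^{\Phi',\Phi}(d)\sigma_t^{\Phi,\Phi'}(b')$. By \ref{core}, $\Lambda_{\Phi'}(y)=\xi$. Letting $a'$ run through a $\beta$-basis and summing, we get
\[\Phi'(l_{a,a}(x^*x))=\|a\otimes\Lambda_{\Phi'}(x)\|^2=(T'(x^*x)a|a).\]

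Now let $x\in\gN_{T'}$. For $n\in\gN_\nu$ we have $x\alpha(n)\in\gn_{T'}$, so this equality holds for $x$ and the vector $\alpha(n)a$. Letting $n$ tend to $1$, lower semi-continuity gives $\Phi'(l_{a,a}(x^*x))\le(T'(x^*x)a|a)$. Both sides are thus bounded quadratic forms in $a$, and they agree on a dense set. So they are equal.
\end{proof}

\subsection{Theorem}\label{thcrit}
{\it The groups $\sigma^\Phi$ and $\sigma^\Psi$ commute if and only if there are positive non-singular operators $h_L,h_R$ affiliated with $Z(N)$ such that, for all $t$,
\[\nu\circ\gamma_t^L=\nu(h_L^t\,\cdot),\qquad\nu\circ\gamma_t^R=\nu(h_R^t\,\cdot),\qquad\alpha(h_R^{it})\beta(h_L^{it})\in Z(M).\]
In particular, a $\gamma^L$-invariant weight is relatively invariant with respect to $T_L$ and $RT_LR$.}

\begin{proof}
Put $\kappa_t=\sigma_t^\Phi\tau_{-t}$ and $\kappa_s'=\sigma_s^\Psi\tau_s$. Then $\kappa_t$ fixes $\alpha(N)$ pointwise and $\kappa'_s$ fixes $\beta(N)$ pointwise. By \ref{thtau}, $\Gamma\kappa_t=(\id*\kappa_t)\Gamma$ and $\Gamma\kappa_s'=(\kappa_s'*\id)\Gamma$. So $\kappa_t$ and $\kappa'_s$ commute. By \ref{strong}(ii) and symmetry,
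\begin{equation}\label{kappa}
\Psi\kappa_t=\nu\,\gamma_t^L\sigma^\nu_{-t}\,\beta^{-1}T_R,\qquad\Phi\kappa_s'=\nu\,\gamma_{-s}^R\sigma_s^\nu\,\alpha^{-1}T_L.
\end{equation}

Suppose that $h_L$ and $h_R$ satisfy the first two conditions. By the group law, they are invariant under $\gamma^L$ and $\gamma^R$ respectively. Taking modular groups in \eqref{kappa}, we get
\[\kappa_t^{-1}\sigma_s^\Psi\kappa_t=\Ad\beta(h_L^{ist})\,\sigma_s^\Psi,\qquad(\kappa_s')^{-1}\sigma_t^\Phi\kappa_s'=\Ad\alpha(h_R^{-ist})\,\sigma_t^\Phi.\]
As $\sigma_s^\Psi=\kappa_s'\tau_{-s}$, the first relation gives $\kappa_t^{-1}\tau_{-s}\kappa_t=\Ad\beta(h_L^{ist})\tau_{-s}$. Hence $\tau_s\sigma_t^\Phi\tau_{-s}=\Ad\beta(h_L^{-ist})\sigma_t^\Phi$. Combined with the second relation, this yields
\[\sigma_{-s}^\Psi\sigma_t^\Phi\sigma_s^\Psi=\Ad\bigl(\alpha(h_R^{-ist})\beta(h_L^{-ist})\bigr)\,\sigma_t^\Phi.\]
So the two groups commute exactly when the third condition holds.

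It remains to show that commutation implies the first condition; the second then follows by symmetry. Restricting to $\beta(N)$, we see that $\gamma^L$ commutes with $\sigma^\nu$. So $\nu\gamma_t^L=\nu(k_t\,\cdot)$, with $k_t$ affiliated with $Z(N)$. By \eqref{kappa},
\[\beta(k_t^{is})=(D\Psi\kappa_t:D\Psi)_s=(D\Psi\sigma_t^\Phi\tau_{-t}:D\Psi\tau_{-t})_s\,(D\Psi\tau_{-t}:D\Psi)_s.\]
The first factor is central in $M$, because $\Psi\sigma^\Phi_t$ and $\Psi$ have the same modular group. The weight $\Psi\tau_{-t}$ is the lift of $\nu$ by $\tau_tT_R\tau_{-t}$, which is right-invariant by \ref{thtau}(i). So, by \ref{thunique} and symmetry, the second factor lies in $\alpha(N)$. It commutes with $\alpha(N)$, as the other two terms do, so it lies in $\alpha(Z(N))$.

Both factors are thus fixed by $\sigma^\Phi$, and $k_t$ is $\gamma^L$-invariant. The cocycle identity then becomes $k_{t+t'}=k_tk_{t'}$. Since $k_t^{is}=(D\nu\gamma_t^L:D\nu)_s$ is continuous in $t$, we get $k_t=k_1^t$.
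\end{proof}

\subsection{Remark}\label{rem}
The operators $h_L$ and $h_R$ need not be $1$. Take $N=\cL(L^2(\RR))$ and $M=N\otimes N^o$, with $\alpha(n)=n\otimes1$ and $\beta(n)=1\otimes n^o$. As $N$ is a type I factor, $M\,{}_\beta{*}_\alpha\,M$ is identified with $M$, and $\Gamma=\id$ gives the quantum groupoid of pairs. For any weight $\varphi$ on $N$, $T_L=\id\otimes\varphi^o$ is left-invariant and $T_R=\varphi\otimes\id$ is right-invariant. We have $\Phi=\nu\otimes\varphi^o$, $\Psi=\varphi\otimes\nu^o$ and $\gamma_t^L=\sigma^\varphi_{-t}$.

Let $q$ and $p$ be the position and momentum operators, and take $\nu=\Tr(e^q\,\cdot)$ and $\varphi=\Tr(e^p\,\cdot)$. By the Weyl relations, $\sigma^\nu$ and $\sigma^\varphi$ commute, so $\nu$ is relatively invariant. But $\nu\circ\gamma_t^L=e^t\nu$. Thus ([E2], 5.7(ii)) does not hold as stated.

\section{Measured quantum groupoids}\label{MQG}

We now decide when a relatively invariant weight exists. Following ([E2], 6.1), the octuplet $(N,M,\alpha,\beta,\Gamma,T_L,T_R,\nu)$ is a \emph{measured quantum groupoid} if $\sigma^\Phi$ and $\sigma^\Psi$ commute. By \ref{thunique}, the restriction of $\gamma^L$ to $Z(N)$ does not depend on $T_L$; we call it the \emph{central flow}. The first lemma is the stabilization argument of Connes and Takesaki [CT].

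\subsection{Lemma}\label{infinite}
{\it Let $\gamma$ be a flow on $N$, and $z_t$ the translations of $L^2(\RR)$.

(i) The flow $\gamma_t\otimes\Ad z_t$ on $N\otimes\cL(L^2(\RR))$ has an invariant weight.

(ii) If $N$ is properly infinite, then some cocycle perturbation of $\gamma$ has an invariant weight.}

\begin{proof}
(i) The average $\int\gamma_t\otimes\Ad z_t\,dt$ is finite on $1\otimes f$ for $f\in L^1\cap L^\infty(\RR)$. So it is a semi-finite operator-valued weight onto the fixed point algebra. Compose it with any weight on that algebra.

(ii) Choose a sequence of isometries $s_i\in N$ with $\sum s_is_i^*=1$. Then $v_t=\sum s_i\gamma_t(s_i^*)$ is a cocycle, and $\Ad v_t\circ\gamma_t$ sends $s_ixs_j^*$ to $s_i\gamma_t(x)s_j^*$. So this flow is conjugate to $\gamma\otimes\id$ on $N\otimes\cL(L^2(\RR))$. Perturb it by $1\otimes z_t$ and use (i).
\end{proof}

\subsection{Lemma}\label{finite}
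{\it Let $\gamma$ be a flow on a finite algebra $N$. Suppose that $\nu\circ\gamma_t=\nu(h^t\,\cdot)$, for a weight $\nu$ and a positive non-singular $h$ affiliated with $Z(N)$. Then $Z(N)$ has a $\gamma$-invariant weight.}

\begin{proof}
Write $Z(N)=L^\infty(X,\mu_0)$ with $\mu_0$ a probability measure, and $\mu_0\circ\gamma_t=\mu_0(c_t\,\cdot)$. Let $E$ be the center-valued trace, which commutes with $\gamma$. Write $\nu=\mu_0E(k\,\cdot)$. The hypothesis reads $c_t\gamma_{-t}(k)=h^tk$. Consider the median of $k$, which is the function on $X$ given by
\[m(k)=\inf\{r\in\mathbb Q^+:\ E(1_{[0,r]}(k))\ge1/2\}.\]
It is finite and non-zero almost everywhere. We have $m(\gamma_t(k))=\gamma_t(m(k))$, and $m(ck)=c\,m(k)$ for $c$ central, positive and non-singular. Therefore $\mu=\mu_0(m(k)\,\cdot)$ satisfies $\mu\circ\gamma_t=\mu(h^t\,\cdot)$.

The function $h$ is invariant, and $\mu$ is invariant on $\{h=1\}$. The set $\{h<1\}$ is treated like $\{h>1\}$ after reversing time, so we may suppose $h>1$. Take $f\in L^1\cap L^\infty(X,\mu)$ strictly positive, and put $F_s=\int_{-\infty}^s\gamma_t(f)\,dt$. On $\{h\ge1+\varepsilon\}$, the integral of $F_0$ is at most $\mu(f)\int_{-\infty}^0(1+\varepsilon)^tdt$. So, almost everywhere, $s\mapsto F_s$ is finite, continuous and strictly increasing, from $0$ to an invariant limit $F_\infty\le\infty$.

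Let $g$ be the value of $s$ at which $F_s=\min(1,F_\infty/2)$. Since $\gamma_t(F_s)=F_{s+t}$, we have $\gamma_t(g)=g-t$. Hence $\mu(h^{-g}\,\cdot)$ is invariant.
\end{proof}

\subsection{Theorem}\label{main}
{\it Let $(N,M,\alpha,\beta,\Gamma)$ be a Hopf-bimodule which has a left-invariant and a right-invariant operator-valued weight. Let $z$ be the largest finite central projection of $N$. The following are equivalent:

(i) there are $T_L$, $T_R$ and $\nu$ such that $(N,M,\alpha,\beta,\Gamma,T_L,T_R,\nu)$ is a measured quantum groupoid;

(ii) the same holds with, in addition, $T_R=RT_LR$ and $\nu\circ\gamma_t^L=\nu$ for all $t$;

(iii) the central flow has an invariant weight on $Z(N)z$, that is, an invariant $\sigma$-finite measure in the given measure class.}

\begin{proof}
Clearly (ii) implies (i). Every automorphism of $N$ fixes $z$. So (i) implies (iii), by \ref{thcrit} and by \ref{finite} applied to $Nz$.

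Assume (iii), and let $\gamma$ be the flow of some left-invariant operator-valued weight. Composing the invariant measure with the center-valued trace gives a $\gamma$-invariant weight on $Nz$. On $N(1-z)$, \ref{infinite} gives a cocycle and a weight invariant under the perturbed flow. Taking direct sums, we obtain a $\gamma$-cocycle $v$ and a weight $\nu$ on $N$ invariant under $\Ad v_t\circ\gamma_t$. By \ref{thunique}, this is the flow of a left-invariant $T_L$. Now \ref{thcrit} gives (ii).
\end{proof}

\subsection{Corollary}
{\it The conditions of \ref{main} hold in each of the following cases: $N$ is properly infinite; $Z(N)$ is atomic, for instance $N$ is a factor; $\beta(Z(N))$ lies in the von Neumann algebra generated by $Z(M)$ and $\alpha(Z(N))$.}

\begin{proof}
In the first case $z=0$. In the other two the central flow is trivial.
\end{proof}

\section{Examples}\label{ex}

We show that the flow $\gamma^L$ is subject to no restriction. The construction uses the modular function of the $ax+b$ group to move the basis.

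\subsection{Proposition}\label{model}
{\it Let $\gamma$ be a flow on $N$ which has an invariant weight $\varphi$. There is a Hopf-bimodule with basis $N$, with a right-invariant operator-valued weight and a left-invariant one whose flow is $\gamma$.}

\begin{proof}
Let $\cL_0$ be the von Neumann algebra of the $ax+b$ group, acting on the $L^2$-space $\gh$ of that group. Let $\Gamma_0$ be its symmetric coproduct and $\omega$ its Plancherel weight. Choose a one-parameter subgroup on which the modular function is $e^s$, and let $e^{isq}\in\cL_0$ represent it. Then $\Gamma_0(e^{isq})=e^{isq}\otimes e^{isq}$ and $\sigma_t^\omega(e^{isq})=e^{ist}e^{isq}$.

The flow $\theta_t=\gamma_{-t}\sigma_t^\varphi$ preserves $\varphi$. Its standard implementation $u_t=e^{itk}$ on $K=H_\varphi$ commutes with $\Delta=\Delta_\varphi$ and $J_\varphi$. Put $Y=\exp(ik\otimes q)$, and number the legs of $K\otimes\gh\otimes\gh$ by $0,1,2$. We have
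\[(\id\otimes\Gamma_0)(Y)=Y_{01}Y_{02},\qquad(\id\otimes\sigma^\omega_t)(Y)=(u_t\otimes1)Y.\]
On $K\otimes\gh$, define
\begin{gather*}
M=\cL(K)\otimes\cL_0,\qquad\Gamma=\id\otimes\Gamma_0,\\
\alpha(n)=Y(n\otimes1)Y^*,\qquad\beta(n)=J_\varphi n^*J_\varphi\otimes1.
\end{gather*}
Since $\alpha(N)\subset N\otimes\cL_0$, the ranges of $\alpha$ and $\beta$ commute.

\emph{The Hopf-bimodule.} Take $\nu=\varphi$. Regard $R^\beta(a)$ as a map from leg $0$ to legs $0,1$, and $R^\alpha(c)$ as a map from leg $0$ to legs $0,2$. By \eqref{lr}, the relative tensor square of $K\otimes\gh$ is identified with $K\otimes\gh\otimes\gh$ through
\[\lambda_a=Y_{02}R^\beta(a)Y_{02}^*,\qquad\rho_c=R^\alpha(c).\]
Then $x\otimes_N1=Y_{02}x_{01}Y_{02}^*$ for $x\in\beta(N)'$, and $1\otimes_Nx=x_{02}$ for $x\in\alpha(N)'$. So the fiber product is $\cL(K)\otimes\cL_0\otimes\cL_0$, and $\Gamma$ has the required values on $\alpha(N)$ and $\beta(N)$.

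For $a=\Lambda_\varphi(n)\otimes f$ and $b=\Lambda_\varphi(m)\otimes f'$, we have
\[l_{a,b}(x)=\alpha(m)^*\,(\id\otimes\omega_{f,f'}\otimes\id)(\Gamma(x))\,\alpha(n).\]
Each $r_{c,d}$ is an $\alpha(N)$-bimodule map. It commutes with $(\id\otimes\omega_{f,f'}\otimes\id)\Gamma$, because $\Gamma_0$ is coassociative. So $r_{c,d}$ commutes with these $l_{a,b}$. As such vectors $a,b$ are total, $\Gamma$ is coassociative.

\emph{The operator-valued weights.} Let $\varphi'(x)=\varphi(J_\varphi x^*J_\varphi)$ on $N'$. Haagerup's theorem gives operator-valued weights $E$ from $\cL(K)$ to $N$ and $E'$ from $\cL(K)$ to $N'$, with $\varphi\circ E=\Tr(\Delta\,\cdot)$ and $\varphi'\circ E'=\Tr(\Delta^{-1}\,\cdot)$. By uniqueness they commute with $\Ad u_t$. Hence $(E\otimes\id)(Y(y\otimes1)Y^*)=Y(E(y)\otimes1)Y^*$, and the same holds for $E'$ and $Y^*$. Put
\[T_L=\Ad Y\circ(E\otimes\omega)\circ\Ad Y^*,\qquad T_R=E'\otimes\omega.\]
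We use the invariance of $\omega$ in the strong form of ([KV2], 3.1): applying $\omega$ to leg $1$ or leg $2$ of $\Gamma(x)$ gives $(\id\otimes\omega)(x)\otimes1$, for all $x\in M^+$.

Let $x\in M^+$, and let $y=(\id\otimes\omega)(x)$, an element of the extended positive part of $\cL(K)$. We have
\[Y^*\,l_{a,a}(YxY^*)\,Y=R^\beta(a)^*Y_{01}\Gamma(x)Y_{01}^*R^\beta(a),\]
and $R^\beta(a)$ is a column with entries in $N$. Therefore
\begin{align*}
\Phi(l_{a,a}(YxY^*))&=\varphi\circ E\bigl(R^\beta(a)^*Y(y\otimes1)Y^*R^\beta(a)\bigr)\\
&=\varphi\bigl(R^\beta(a)^*Y(E(y)\otimes1)Y^*R^\beta(a)\bigr)=(T_L(YxY^*)a|a).
\end{align*}
Similarly, $Y^*R^\alpha(c)$ is a column with entries in $N'$, so
\begin{align*}
\Psi(r_{c,c}(x))&=\varphi'\circ E'\bigl(R^\alpha(c)^*(y\otimes1)R^\alpha(c)\bigr)\\
&=\varphi'\bigl(R^\alpha(c)^*(E'(y)\otimes1)R^\alpha(c)\bigr)=(T_R(x)c|c).
\end{align*}
Thus $T_L$ is left-invariant and $T_R$ is right-invariant.

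\emph{The flow.} We have $\sigma^\Phi_t=\Ad Y\circ(\Ad\Delta^{it}\otimes\sigma_t^\omega)\circ\Ad Y^*$, and the middle automorphism sends $Y$ to $(u_t\otimes1)Y$. So $\sigma_t^\Phi$ acts on $\cL(K)\otimes1$ as $\Ad(u_t^*\Delta^{it})$. Hence $\gamma_t^L=\theta_{-t}\sigma_t^\varphi=\gamma_t$.
\end{proof}

\subsection{Theorem}\label{threal}
{\it The conclusion of \ref{model} holds for every flow $\gamma^0$ on every $\sigma$-finite von Neumann algebra $N_0$.}

\begin{proof}
Let $N=N_0\otimes\cL(L^2(\RR))$. By \ref{infinite}(i), we can apply \ref{model} to $\gamma^0_t\otimes\Ad z_t$. By \ref{thunique}, the resulting Hopf-bimodule has a left-invariant $T_L$ whose flow is $\gamma^0\otimes\id$. Take $\nu=\nu_0\otimes\Tr$, for a weight $\nu_0$ on $N_0$, and $T_R=RT_LR$. Then $\gamma^R=\gamma^0\otimes\id$ as well.

Let $(e_{ij})$ be matrix units of $1\otimes\cL(L^2(\RR))$. Put $p=e_{11}$, and identify $N_0$ with $pNp$. The projection $e=\alpha(p)\beta(p)$ is fixed by $\sigma^\Phi$ and by $\sigma^\Psi$. Let $M_0=eMe$ act on $H_0=eH$, and put $\alpha_0(n)=\alpha(n)e$ and $\beta_0(n)=\beta(n)e$ for $n\in N_0$. These maps are faithful, because $p$ has central support $1$ and $\alpha(N)$ commutes with $\beta(N)$.

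A vector of $H_0$ is bounded for $\beta_0$ and $\nu_0$ if and only if it is bounded for $\beta$ and $\nu$, and the operator-valued products agree. The same holds for $\alpha_0$. In $\K$ we have $a\otimes\eta=\sum_i\beta(e_{i1})a\otimes\alpha(e_{1i})\eta$, so $\K$ is spanned by $\beta(p)H\otimes\alpha(p)H$. Since $\Gamma(e)=\alpha(p)\otimes\beta(p)$, the relative tensor square of $H_0$ is $\Gamma(e)\K$. The fiber square of $M_0$ is then $\Gamma(e)(M\,{}_\beta{*}_\alpha\,M)\Gamma(e)$.

So $\Gamma$ restricts to a map $\Gamma^0$ from $M_0$ to its fiber square. The maps $l_{a,b}$ and $r_{c,d}$ of $\Gamma^0$ are the restrictions of those of $\Gamma$, taken with vectors in $H_0$. Hence $(N_0,M_0,\alpha_0,\beta_0,\Gamma^0)$ is a Hopf-bimodule.

For $x\in M_0^+$, put $T_L^0(x)=T_L(x)e$ and $T_R^0(x)=T_R(x)e$. The lifts of $\nu_0$ are the restrictions of $\Phi$ and $\Psi$ to $M_0$. They are semi-finite, because $e$ lies in both centralizers, and so $T_L^0$ and $T_R^0$ are semi-finite. The invariance identities are inherited from $M$. Finally, the modular group of $\Phi|_{M_0}$ is the restriction of $\sigma^\Phi$, so the flow of $T_L^0$ is $\gamma^0$.
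\end{proof}

\subsection{Corollary}\label{counter}
{\it There is a Hopf-bimodule with abelian basis, with a left-invariant and a right-invariant operator-valued weight, which is not a measured quantum groupoid for any choice of $T_L$, $T_R$ and $\nu$.}

\begin{proof}
Ornstein [O] constructed a non-singular transformation with no equivalent $\sigma$-finite invariant measure. Its suspension is a flow on an abelian algebra $N_0$ with no invariant weight. By \ref{threal}, it is the central flow of a Hopf-bimodule with basis $N_0$. Condition (iii) of \ref{main} fails for this Hopf-bimodule.
\end{proof}

\section{Bibliography}

[C] A. Connes: On the spatial theory of von Neumann algebras, {\it J. Funct. Anal.}, {\bf 35} (1980), 153--164.

[CT] A. Connes, M. Takesaki: The flow of weights on factors of type III, {\it T\^ohoku Math. J.}, {\bf 29} (1977), 473--575.

[E1] M. Enock: Inclusions of von Neumann algebras and quantum groupoids III, {\it J. Funct. Anal.}, {\bf 223} (2005), 311--364.

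[E2] M. Enock: On Lesieur's measured quantum groupoids, arXiv:0706.1472 (June 2007).

[E3] M. Enock: Measured quantum groupoids in action, {\it M\'em. Soc. Math. France}, {\bf 114} (2008).

[EN] M. Enock, R. Nest: Irreducible inclusions of factors, multiplicative unitaries, and Kac algebras, {\it J. Funct. Anal.}, {\bf 137} (1996), 466--543.

[ET] M. Enock, T. Timmermann: Measured quantum transformation groupoids, {\it J. Noncommut. Geom.}, {\bf 10} (2016), 1143--1214.

[EV] M. Enock, J.-M. Vallin: Inclusions of von Neumann algebras and quantum groupoids, {\it J. Funct. Anal.}, {\bf 172} (2000), 249--300.

[H] U. Haagerup: Operator valued weights in von Neumann algebras I, II, {\it J. Funct. Anal.}, {\bf 32} (1979), 175--206, and {\bf 33} (1979), 339--361.

[K] B.-J. Kahng: Construction of a $C^*$-algebraic quantum groupoid from a weak multiplier Hopf algebra, arXiv:2109.08803.

[KVD] B.-J. Kahng, A. Van Daele: A class of $C^*$-algebraic locally compact quantum groupoids, Part II: Main theory, arXiv:1711.00704.

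[KV1] J. Kustermans, S. Vaes: Locally compact quantum groups, {\it Ann. Sci. ENS}, {\bf 33} (2000), 837--934.

[KV2] J. Kustermans, S. Vaes: Locally compact quantum groups in the von Neumann algebraic setting, {\it Math. Scand.}, {\bf 92} (2003), 68--92.

[L] F. Lesieur: Measured quantum groupoids, {\it M\'em. Soc. Math. France}, {\bf 109} (2007); arXiv:math/0504104.

[O] D. Ornstein: On invariant measures, {\it Bull. Amer. Math. Soc.}, {\bf 66} (1960), 297--300.

[S] J.-L. Sauvageot: Sur le produit tensoriel relatif d'espaces de Hilbert, {\it J. Operator Theory}, {\bf 9} (1983), 237--252.

[T] M. Takesaki: Theory of Operator Algebras II, Springer, Berlin, 2003.

[Val] J.-M. Vallin: Bimodules de Hopf et poids op\'eratoriels de Haar, {\it J. Operator Theory}, {\bf 35} (1996), 39--65.

[VD] A. Van Daele: Locally compact quantum groups. A von Neumann algebra approach, {\it SIGMA}, {\bf 10} (2014), 082.

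\end{document}
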